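\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\numberwithin{equation}{thm}

\begin{document}

\title{1-Cycles on 2-Fano manifolds covered by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number one that is covered by lines, or more generally by an unsplit family of rational curves. We show that if $\ch_2(X)$ is positive, then $\CH_1(X)$ is infinite cyclic and generated by a line. No assumption is made on the index, on conics, or on the variety of lines. If $\ch_2(X)$ is only nef, we show that the lines of the family through a general point form a connected variety, and that algebraically trivial $1$-cycles are rationally trivial.
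\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{First Griffiths group.}
All varieties are defined over $\CC$. In \cite{MP}, Minoccheri and Pan proved two theorems on $1$-cycles of Fano manifolds. The first says that $\mathrm{Griff}_1(X)=0$ for weighted complete intersections whose index exceeds half the dimension. It has recently been superseded: Hu--Wu \cite{HW} and Tian--Xu \cite{TX} show that $\mathrm{Griff}_1$ vanishes on every smooth projective rationally connected variety. More precisely, by \cite[Corollary 1.8]{TX},
\[
\CH_1(X)/\CH_1(X)_{alg}\simeq H_2(X,\ZZ). \tag{$*$}
\]
This leaves two things undetermined: the group $\CH_1(X)_{alg}$ and the torsion of $H_2(X,\ZZ)$.

\

\textbf{First Chow group.}
The second theorem of \cite{MP} computes the whole Chow group, and it is the one we improve. Following \cite{AC}, we call $\ch_2(X)$ \emph{positive} (resp.\ \emph{nef}) if its degree on every surface in $X$ is positive (resp.\ non-negative). A Fano manifold with positive $\ch_2$ is called \emph{$2$-Fano}. By \cite[Theorem 1.3]{MP}, lines generate $\CH_1(X)$ for a $2$-Fano $n$-fold $X$ in three cases:
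\begin{itemize}
\item[(a)] $X$ is a complete intersection of index at least $3$ in $\PP(1,1,1,a_3,\dots,a_N)$;
\item[(b)] $X\subset\PP^N$ is conic-connected, of index at least $(N+4)/2$;
\item[(c)] $X$ has Picard number one and index at least $(3n+5)/4$.
\end{itemize}
To conclude that $\CH_1(X)\simeq\ZZ$, the variety of lines is moreover assumed to be irreducible. Minoccheri and Pan ask:

\begin{qst}[{\cite[Question 1.4]{MP}}]\label{question}
Does every $2$-Fano manifold of Picard number one and pseudo-index at least $3$ satisfy $\CH_1(X)\simeq\ZZ$?
\end{qst}

In cases (a)--(c), $X$ has Picard number one and is covered by an \emph{unsplit} family of rational curves, that is, by the members of a proper component of $\mathrm{RatCurves}^n(X)$. Such a family exists whenever $X$ is covered by rational curves of degree one with respect to some ample line bundle. We show that these two properties suffice.

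\begin{thm}\label{thmA}
Let $X$ be a $2$-Fano manifold of Picard number one, covered by an unsplit family of rational curves. If $\ell$ is a member of the family, then
\[\CH_1(X)=\ZZ\cdot[\ell].\]
\end{thm}

Thus Question \ref{question} has a positive answer for all manifolds covered by lines, whatever their index. A good part of the conclusion survives when $\ch_2(X)$ is merely nef.

\begin{thm}\label{thmB}
Let $X$ be a Fano manifold of Picard number one and dimension at least $2$, covered by an unsplit family of rational curves. Assume that $\ch_2(X)$ is nef. Then:

(1) the members of the family through a general point are parametrized by a connected Fano manifold of positive dimension;

(2) $\CH_1(X)_{alg}=0$, and hence $\CH_1(X)\simeq H_2(X,\ZZ)$ by $(*)$.
\end{thm}

The proofs of Theorem \ref{thmA} and of the vanishing of $\CH_1(X)_{alg}$ do not use $(*)$. We have not been able to remove the unsplitness assumption. Question \ref{question} therefore remains open for $2$-Fano manifolds without an unsplit covering family, of which we know no example.

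\

The method of \cite{MP} is to show that the space of chains of two lines through two general points is Fano, and then to apply \cite{GHS}. In general, longer chains are needed, and their parameter spaces need not be smooth or Fano. We prove that they are nevertheless rationally connected, for a suitable length (Theorem \ref{chains}). Section 2 computes a relative canonical bundle, which is used in Section 3 to prove Theorem \ref{thmB}(1). Section 4 constructs one sufficiently positive ruled surface. In Section 5, this surface bounds the dimensions of the maximal rationally connected quotients of all the spaces of chains at once. A pigeonhole argument then shows that one of these quotients is a point.

\

Several ingredients come from earlier work. Away from the special fibers, the formula of Section 2 is the one of Druel, de Jong--Starr and Araujo--Castravet (see \cite[Proposition 1.3]{AC} and \cite{dJS}). Passing to a finite cover on which the lines lie in the fibers of a fibration is a technique of Hwang and Mok (see \cite{Hw07}). Our use of Zak's theorem is modeled on their work on the stability of tangent bundles \cite[\S 2]{Hw01}. The ruled surface of Section 4 is a higher genus version of the very twisting surfaces of \cite{HS} and \cite{dJHS}. In \cite{dJHS}, rational connectedness of the space of chains is a separate hypothesis. The final deduction of the statements on $\CH_1$ follows \cite[Theorem 4.4]{MP} and \cite[\S 3]{TZ}. For ordinary complete intersections, $\CH_1(X)\simeq \ZZ$ is known beyond the $2$-Fano range (\cite{TZ}; see also \cite{Otw}), and we add nothing in that case.

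\section{Canonical bundle}

\begin{hyp}[Basic hypothesis]\label{basic}
$X$ is a Fano manifold of dimension $n\geq2$ and Picard number one, and $M$ is a proper irreducible component of $\mathrm{RatCurves}^n(X)$ whose members cover $X$.
\end{hyp}

This hypothesis is in force until the applications at the end of the paper, and the members of $M$ will be called \emph{lines}. Recall that $X$ is rationally connected and simply connected. For the following facts, see \cite[II.2, II.3, IV.2.9]{Kol} and \cite[\S2]{AC}.

The universal family $\pi:U\to M$ is a $\PP^1$-bundle of normal projective varieties, with evaluation map $\ev:U\to X$. Every curve in $M$ sweeps out a surface in $X$. The free lines form a smooth open subset $M^\circ\subset M$, and $\ev$ is smooth on $U^\circ=\pi^{-1}(M^\circ)$. For $x$ in a dense open subset $X^\circ\subset X$, the fiber $H_x=\ev^{-1}(x)$ lies in $U^\circ$. It is then smooth of pure dimension $p=-K_X\cdot\ell-2$, possibly disconnected. A general line $\ell$ is \emph{standard}, meaning that
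\[T_X|_\ell\simeq\OO(2)\oplus\OO(1)^{p}\oplus\OO^{n-1-p}.\]
A general line also avoids any given closed subset of codimension two, and is transverse to any given prime divisor. It does meet that divisor, as the Picard number is one.

Write $\psi=\omega_{U/M}$ and $L=\psi|_{H_x}$. By \cite[Theorems 3.3 and 3.4]{Keb}, for general $x$ the tangent map $\tau:H_x\to\PP^{n-1}$ is a finite morphism, and $L=\tau^*\OO(1)$. Finally, let $A=\pi^*\pi_*\ev^*\ch_2(X)$, a numerical divisor class on $U$. Its degree on a curve is the degree of $\ch_2(X)$ on the corresponding ruled surface. Hence $A$ is nef if $\ch_2(X)$ is nef. We use the same letters for pullbacks of $A$ and $\psi$.

\begin{prop}\label{canonical}
Let $f:\PP^1\to X$ be a morphism whose image meets $X^\circ$. Let $Y$ be the normalization of an irreducible component of $\PP^1\times_XU$ dominating $\PP^1$. Then there is an effective Weil divisor $D$ on $Y$, contained in finitely many fibers over $\PP^1$, such that $K_{Y/\PP^1}+D$ is Cartier and
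\[-(K_{Y/\PP^1}+D)\equiv A+\frac p2\,\psi.\]
\end{prop}

\begin{proof}
Let $\mathcal M$ be the moduli scheme of maps from a pointed $\PP^1$ to $X$ that are birational onto their image. Then $U$ is the normalization of a component of $\mathcal M$. Put $W=\PP^1\times_X\mathcal M$. The natural map $j:Y\to W$ is finite, and is an open immersion over $f^{-1}(X^\circ)$.

Let $\varpi:S\to Y$ be the universal $\PP^1$-bundle, with section $\sigma$ and map $g:S\to X$. Set
\[E=R\varpi_*\big([T_\varpi\to g^*T_X]\otimes\OO(-\sigma)\big),\]
with $g^*T_X$ in degree $0$. Locally, $E$ is a complex of vector bundles in degrees $0$ and $1$. It governs the deformations of a pointed line that fix the image of the marked point, so $\mathcal H^0(E^\vee)=j^*\Omega_{W/\PP^1}$. Over $f^{-1}(X^\circ)$ we have $E=T_{Y/\PP^1}$. As $Y$ is integral, $E^\vee$ is therefore a resolution of $j^*\Omega_{W/\PP^1}$, and
\[\det j^*\Omega_W=\det E^\vee\otimes\omega_{\PP^1}=\OO_Y(K_Y+D)\]
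for a divisor $D$ supported over the complement of $f^{-1}(X^\circ)$.

We check that $D$ is effective. Let $\OO$ be the local ring of a prime divisor of $Y$. Let $w\in W$ be the image of its generic point, with maximal ideal $\mathfrak m\subset\OO_{W,w}$. Choose $t_1,\dots,t_p\in\OO_{W,w}$ lifting a transcendence basis of the residue field, and choose $t_0\in\mathfrak m$ whose valuation $e$ in $\OO$ is minimal. These functions define a map to $\mathbb A^{p+1}$ near $w$. The form $dt_0\wedge\dots\wedge dt_p$ vanishes to order $e-1$ as a section of $\omega_Y$. As a section of $\det j^*\Omega_W$, its order is the length of $\Omega_{W/\mathbb A^{p+1}}\otimes\OO$. If $\Omega_{W/\mathbb A^{p+1}}$ is nonzero at $w$, this module surjects onto $\OO/\mathfrak m\OO$, which has length $e$. Otherwise $\mathfrak m=(t_0)$, so the variety $j(Y)$ is regular at $w$ and $e=1$. In both cases the coefficient of $D$ is non-negative.

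It remains to compute $c_1(E)$. We have $\omega_\varpi\equiv-2\sigma-\varpi^*\psi$ and $\varpi_*(\omega_\varpi^2)\equiv0$. By Grothendieck--Riemann--Roch,
\[
c_1\big(R\varpi_*g^*T_X(-\sigma)\big)\equiv A-\tfrac12\varpi_*\big(g^*c_1(X)\cdot\omega_\varpi\big)-\sigma^*g^*c_1(X)\equiv A+\tfrac{p+2}2\,\psi.
\]
The bundle $R\varpi_*T_\varpi(-\sigma)$ is an extension of $\OO_Y$ by $\psi$. Subtracting its class gives the formula.
\end{proof}

\section{Connectedness of the fibers of the evaluation map}

The goal of this section is part (1) of Theorem \ref{thmB}. We will use two known results.

\begin{thm}[{\cite[Section 0ECA]{Stacks}}]\label{affine}
Let $\nu:X'\to X$ be a finite surjective morphism from a normal variety to a smooth variety. Then the inclusion in $X'$ of the locus where $\nu$ is \'etale is an affine morphism.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{AD}}]\label{notbig}
Let $Y\to B$ be a surjective morphism with connected fibers from a normal projective variety to a smooth curve. Let $D$ be an effective divisor such that $K_Y+D$ is $\mathbb Q$-Cartier and $(Y,D)$ is klt over the generic point of $B$. Then $-(K_{Y/B}+D)$ is not both nef and big.
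\end{thm}

Let $U\xrightarrow{\varphi}X'\xrightarrow{\nu}X$ be the Stein factorization of $\ev$. We refer to the images under $\varphi$ of the fibers of $\pi$ as lines in $X'$.

\begin{lem}\label{leaves}
There are a dense open subset $X'_0\subset X'$ on which $\nu$ is \'etale, a smooth affine variety $R$, and a smooth proper morphism $\kappa:X'_0\to R$ with the following property. The fiber of $\kappa$ through a point consists exactly of the points of $X'$ joined to it by chains of lines in $X'$.
\end{lem}

\begin{proof}
Let $N\subset X'$ be the locus where $\nu$ is not \'etale. Through any $u\in U^\circ$ there is a local analytic section of $\ev$. It gives a local section of $\nu$ through $\varphi(u)$, and since $X'$ is normal, $\varphi(u)\notin N$. Thus $\varphi^{-1}(N)$ does not dominate $M$.

By Theorem \ref{affine}, the inclusion of $U\setminus\varphi^{-1}(N)$ in $U$ is affine. Hence $\varphi^{-1}(N)$ is empty or of pure codimension one, and so it is a union of fibers of $\pi$. In other words, a line in $X'$ that meets $N$ lies in $N$.

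By Campana's theorem \cite[IV.4.16]{Kol}, a dense open subset of $X'$ admits a proper morphism whose fibers are the classes of points joined by chains of lines. We have just seen that $N$ is a union of such classes, so it is enough to shrink the base.
\end{proof}

\begin{thm}\label{connected}
If $\ch_2(X)$ is nef, then for general $x$ the fiber $H_x$ is a connected Fano manifold of dimension $p\geq1$. Moreover, all lines have the same class in $\CH_1(X)$.
\end{thm}

\begin{proof}
Suppose that $\deg\nu>1$. Since $X$ is simply connected, $\nu$ is branched along a divisor. Let $f:\PP^1\to X$ be a general line, and let $f':\PP^1\to X'_0$ be its lift by $\varphi$. The line crosses the branch divisor transversally at general points. Therefore the normalization $B$ of some component of $\PP^1\times_XX'$ is ramified over $\PP^1$.

The curve $B$ has two maps to $X'$: the first is $B\to\PP^1\xrightarrow{f'}X'$, and the second is the projection. Together they send a dense open subset of $B$ to a connected component $P$ of $X'_0\times_XX'_0$. Both projections $\pr_1,\pr_2:P\to X'_0$ are \'etale.

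Consider pairs $(u,z)\in U\times P$ with $\varphi(u)=\pr_2(z)$. They form a connected variety, because $\varphi$ is proper with connected fibers. Call such a pair \emph{liftable} if the pointed line $u$ lifts to a morphism $\PP^1\to P$ sending the marked point to $z$. The map $\varphi$ already provides a lift to $X'_0$ through $\pr_2(z)$, so the condition is that there be one through $\pr_1(z)$. The germ of the line at the marked point always has a unique lift through $\pr_1(z)$.

\

\textbf{Step 1:} \emph{A pair is liftable if and only if $\kappa$ is constant on this lifted germ.}

The condition is necessary because $R$ is affine. Conversely, suppose that the lifted germ lies in a fiber $F$ of $\kappa$. The map $F\to X$ is finite and unramified, and so is its base change $\PP^1\times_XF\to\PP^1$ along the line. The germ lies on a one-dimensional component of this base change. That component is finite \'etale over $\PP^1$, hence isomorphic to it, and gives the lift.

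\

\textbf{Step 2:} \emph{No pair is liftable.}

Liftability is an open condition, since $\nu$ is \'etale on $X'_0$. It is closed by Step 1. So if one pair is liftable, all are. Assume this, and let $z\in P$ be the image of a general point of $B$. Let $G$ be the connected component through $z$ of the fiber of
\[(\kappa\circ\pr_1,\kappa\circ\pr_2):P\to R\times R.\]
Let $F_i$ be the fiber of $\kappa$ through $\pr_i(z)$. Then $G$ is closed in $F_1\times F_2$, so it is projective.

Every chain of lines in $X'$ starting at $\pr_2(z)$ lifts to a connected complete curve in $P$ through $z$, and this curve lies in $G$. Hence $\pr_2(G)=F_2$, and $\dim G\geq\dim F_2=\dim F_1$. On the other hand, $G$ is a connected closed subset of the smooth variety $\pr_1^{-1}(F_1)$, which is \'etale over $F_1$. So $G$ is a connected component of $\pr_1^{-1}(F_1)$, and $G\to F_1$ is finite \'etale. Consequently $f'$ lifts to $G$ through $z$. Composing with $\pr_2$, we get a section of $B\to\PP^1$. This is absurd, since $B$ is connected and ramified over $\PP^1$.

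\

Let $Y$ be the normalization of the component of $B\times_{X'}U$ that dominates $B$, where $B$ maps to $X'$ by the projection. A general fiber of $Y\to B$ is a connected component of a general $H_x$.

\

\textbf{Step 3:} \emph{The class $\psi$ is nef on $Y$.}

Let $C$ be the normalization of a curve in $Y$. It carries a ruled surface $S\to C$, with a map to $X$ and a section $\sigma$ such that $\sigma^2=-\psi\cdot C$. If $C$ lies over a point of $B$, then $S\to X$ is generically finite and contracts $\sigma$, so $\sigma^2<0$.

Suppose that $C$ dominates $B$. Then $f'$ gives a lift of $\sigma\to X$ to $X'_0$. As $\nu$ is \'etale there, this lift extends to an analytic neighborhood of $\sigma$ in $S$. Composing with $\kappa$, we get a map from this neighborhood to $R$. It is constant on $\sigma$, but by Steps 1 and 2 it is not constant. So there is a holomorphic function near $\sigma$ that vanishes along $\sigma$ to some finite order $m\geq1$. It defines a nonzero section of $\OO_\sigma(-m\sigma)$, whence $\sigma^2\leq0$.

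\

\textbf{Step 4:} \emph{Conclusion.}

Let $\mathrm{Ram}$ be the pullback to $Y$ of the ramification divisor of $B\to\PP^1$. It is numerically a positive multiple of a fiber. Proposition \ref{canonical} gives
\[-(K_{Y/B}+D)\equiv A+\frac p2\,\psi+\mathrm{Ram}.\]
The class $A+\frac p2\psi$ is nef, and it is ample on a general fiber. So the right hand side is nef and big, contradicting Theorem \ref{notbig}. Thus $\nu$ is an isomorphism and $H_x$ is connected.

If $p=0$, then $U^\circ\to X$ is an open immersion. A divisor in $M^\circ$ would then give a divisor in $X$ that misses a general line, which is impossible. Hence $p\geq1$, and $-K_{H_x}\equiv A+\frac p2L$ is ample. By \cite{GHS}, $U$ is rationally connected, and therefore so is $M$. The last assertion follows.
\end{proof}

\section{Twisting curves}

In this section $X$ is $2$-Fano, and $H=H_x$ for a general point $x$. By \cite[Theorem 1.4]{AC}, the divisor $-2K_H-pL$ is ample, and one of the following holds:
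\begin{itemize}
\item[(i)] $H$ is a rational homogeneous space;
\item[(ii)] $p=2m+1$, $H$ is the blow-up of $\PP^p$ along a linear $\PP^{m-1}$, and $L=\OO(2)\otimes\OO(-E)$, where $E$ is the exceptional divisor;
\item[(iii)] $H$ has Picard number one and $H\not\simeq\PP^p$.
\end{itemize}
Ampleness of $-2K_H-pL$ says that on every curve $C$, the slope of $T_H$ exceeds $\frac12L\cdot C$. We need a curve on which the same is true of the minimal slope.

\begin{lem}\label{quotients}
In case (iii), $\mathrm{Pic}(H)=\ZZ L$. If $\Q$ is a torsion-free quotient of $T_H$ of rank $r\geq1$ and $c_1(\Q)=aL$, then $a>r/2$.
\end{lem}

\begin{proof}
By \cite{CMSB}, $H$ is covered by rational curves of anticanonical degree at most $p$. These must have $L$-degree one. We call curves of $L$-degree one \emph{$L$-lines}. Thus $\mathrm{Pic}(H)=\ZZ L$ and $-K_H=(d+2)L$, with
\begin{equation}\label{index}
2d+2\geq p-1.
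\end{equation}
A quotient $\Q$ as above gives a nonzero section of $\Omega_H^r\otimes L^a$. Since $H$ is Fano and $L$ has sections, we always have $a\geq1$.

Fix a general point $h\in H$. The finite map $\tau$ is an immersion at $h$, and it sends $L$-lines isomorphically onto lines of $\PP^{n-1}$. So an $L$-line $m$ through $h$ is determined by its tangent direction, and its normal bundle has no summand of degree greater than one. As $m$ is free,
\[T_H|_m\simeq\OO(2)\oplus\OO(1)^d\oplus\OO^{p-1-d}.\]
By \cite[Proposition 1.4]{Hw01}, the tangent directions of the $L$-lines through $h$ form a smooth closed subvariety $\D\subset\PP(T_hH)$ of pure dimension $d$. Its affine tangent space at the direction of $m$ is the fiber $T_m^+\subset T_hH$ of the positive part $\OO(2)\oplus\OO(1)^d$.

Let $s$ be the maximum over all $m$ of the rank of $T^+_m\to\Q|_h$. We claim that $a\geq s+1$. This is clear if $s=0$. Otherwise, take $m$ general in a component of $\D$ where the maximum is attained. Then $\Q$ is locally free along $m$. The tangent direction of $m$ has nonzero image in $\Q|_h$, for otherwise the whole component would lie in the kernel and $s$ would be zero. So the image of $\OO(2)\oplus\OO(1)^d$ in $\Q|_m$ is ample of rank at least $s$, and has a summand of degree at least two. The cokernel is globally generated, and the claim follows. It is therefore enough to prove that
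\begin{equation}\label{goal}
2s\geq r-1.
\end{equation}

\textbf{Case 1:} $\D$ is disconnected. The join of two disjoint components has dimension $2d+1$. By Terracini's lemma, $T^+_{m_1}+T^+_{m_2}$ has dimension $2d+2$ for general $m_1,m_2$ in these components. By \eqref{index}, its image in $\Q|_h$ has dimension at least $r-1$. This gives \eqref{goal}.

\

\textbf{Case 2:} $\D$ is connected. Let $\PP(W)$ be its linear span, and let $w=\dim W$. Consider a quotient $W\to W'$ of dimension $r'$, and let $s'$ be the rank of $T_m^+\to W'$ for general $m$. We claim that
\begin{equation}\label{zak}
s'=r'\qquad\text{or}\qquad 2s'\geq r'+2d+2-w.
\end{equation}
Suppose that $s'<r'$. Note that $s'\geq1$, since $\D$ spans $\PP(W)$. The sum of $T_m^+$ and the kernel of $W\to W'$ defines a proper linear subspace $\Lambda\subset\PP(W)$ of dimension $w-r'+s'-1$. By generic smoothness, $\Lambda$ is tangent to $\D$ along a fiber of the projection $\D\dashrightarrow\PP(W')$, which has dimension $d+1-s'$. By Zak's theorem on tangencies \cite[Theorem 3.4.17]{Laz}, the tangency locus has dimension at most $\dim\Lambda-d$. This is \eqref{zak}.

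Next we show that $w\geq p-1$. Suppose not, so that $w<2d+2$ by \eqref{index}. As $h$ varies, the spaces $W$ define a proper saturated subsheaf $\mathcal W\subset T_H$. The $L$-lines parametrized by an arc in $\D$ sweep out a surface tangent to $\mathcal W$. Hence the Lie bracket $\Lambda^2W\to T_hH/W$ vanishes on $v\wedge T_m^+$, where $v$ is the tangent vector of $m$ (see \cite[Proposition 2.4]{Hw01}).

If the bracket is nonzero, we obtain a nonzero alternating form $\omega$ on $W$ such that the $1$-form $\omega(v,dv)$ vanishes on the cone over $\D$. Its differential vanishes there too, so each $T_m^+$ is isotropic. For $W'=W/\ker\omega$ we get $2s'\leq r'$, contradicting \eqref{zak}. Thus $\mathcal W$ is a foliation. A general $L$-line avoids its singular locus and lies in a leaf, so $T_H/\mathcal W$ has degree zero on it. This contradicts the inequality $a\geq1$ for the quotient $T_H/\mathcal W$.

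Finally, apply \eqref{zak} to the image $W'$ of $W$ in $\Q|_h$. Here $s'=s$ and $r'\geq r-(p-w)$. In the first alternative, $s\geq r-1$. In the second, $2s\geq r+2d+2-p\geq r-1$. Either way \eqref{goal} holds.
\end{proof}

\begin{lem}\label{slope}
There is a smooth connected projective curve $C\subset H$ such that $\mu_{\min}(T_H|_C)>\frac12L\cdot C$.
\end{lem}

\begin{proof}
In case (ii), take a general rational normal curve. It misses the center of the blow-up, so $L\cdot C=2p$ and $T_H|_C\simeq\OO(p+1)^p$. In the other cases, take a general complete intersection of high multiples of $-K_H$. By \cite{MR}, the Harder--Narasimhan filtration of $T_H$ restricts to that of $T_H|_C$. In case (i), $H$ is K\"ahler--Einstein, so $T_H$ is semistable and the ampleness of $-2K_H-pL$ suffices. In case (iii), apply Lemma \ref{quotients}.
\end{proof}

Let $T_\pi$ and $T_\ev$ be the relative tangent bundles of $\pi$ and $\ev$ on $U^\circ$. We call a morphism $c:C\to U^\circ$ from a smooth connected projective curve \emph{twisting} if, for general $b,b'\in C$,
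\[H^1(C,c^*T_\pi(-b-b'))=H^1(C,c^*T_\ev(-b-b'))=0.\]

\begin{prop}\label{twisting}
Given countably many proper closed subsets of $X$, there is a twisting curve whose image in $X$ lies in none of them.
\end{prop}

\begin{proof}
Choose the general point $x$ outside the given subsets. Let $C\subset H$ be as in Lemma \ref{slope}, and let $g$ be its genus. For a morphism $f:C\to H$, put
\[e=e(f)=\lceil\tfrac12\deg f^*L\rceil+(n+1)g+1.\]
We first find $f$ and an effective divisor $\Sigma$ of degree $e+2$ on $C$ such that
\begin{equation}\label{vanishing}
H^1(C,f^*T_H(-\Sigma))=0.
\end{equation}

For this we use Mori's Frobenius trick. Pick a rational number $\lambda$ with $\frac12L\cdot C<\lambda<\mu_{\min}(T_H|_C)$. The $\mathbb Q$-divisor $\OO(1)-\lambda\cdot(\text{fiber})$ is ample on the projective bundle of rank one quotients of $T_H|_C$. Spread everything out over a finitely generated subring $\Lambda\subset\CC$, so that smoothness and this ampleness hold on all fibers. Reduce to a finite residue field with $q$ elements. Let $f_k$ be the inclusion of $C$ composed with the $k$-th power of its Frobenius endomorphism.

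Then $\deg f_k^*L=q^kL\cdot C$, whereas every quotient line bundle of $f_k^*T_H$ has degree greater than $\lambda q^k$. For $k\gg0$ we have $\lambda q^k>e(f_k)+2g$. By Serre duality, \eqref{vanishing} then holds for $f_k$ and every $\Sigma$ of degree $e(f_k)+2$. In particular $H^1(f_k^*T_H)=0$, so $\mathrm{Hom}(C,H)$ is smooth over $\Lambda$ at $f_k$. Hence the open set of pairs $(f,\Sigma)$ of the same degrees that satisfy \eqref{vanishing} dominates $\mathrm{Spec}\,\Lambda$. This gives the required pair over $\CC$.

After a general deformation of the pair, we may assume that $\Sigma=b+b'+b_1+\dots+b_e$ is reduced, and that the fiber $\ell_j$ of $\pi$ through $f(b_j)$ is a standard line for each $j$. Consider the comb $\Gamma=C\cup\ell_1\cup\dots\cup\ell_e\to U^\circ$. We have
\[
T_\pi|_C=f^*L^{-1},\quad T_\ev|_C=f^*T_H,\quad T_\pi|_{\ell_j}=\OO(2),\quad T_\ev|_{\ell_j}=\OO(-1)^p.
\]
The last equality holds because $T_\ev|_{\ell_j}$ is the kernel of $H^0(N)\otimes\OO\to N$, where $N=\OO(1)^p\oplus\OO^{n-1-p}$ is the normal bundle of the line. The bundle $T_U$ is globally generated on the teeth, and on $C$ it is an extension of $\OO_C^n$ by $f^*T_H$. Therefore $h^1(\Gamma,T_U)=ng$.

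Let $\mathcal C\to\mathbb A^e$ be the blow-up of $C\times\mathbb A^e$ along the subvarieties $\{b_j\}\times\{t_j=0\}$, with exceptional divisors $E_j$. Its central fiber is $\Gamma$. At the comb, the scheme of morphisms from the fibers of $\mathcal C$ to $U^\circ$ has dimension at least $\chi(\Gamma,T_U)+e$ \cite[II.1.7]{Kol}. Its fiber over the origin has dimension at most $h^0(\Gamma,T_U)$ there. So some irreducible component through the comb has image of dimension at least $e-ng$ in $\mathbb A^e$. A very general point of this component is a map from a comb with handle $C$ and at most $ng$ teeth. Let $c:C\to U^\circ$ be its restriction to the handle. By the choice of $x$, the point $\ev(c(b))$ lies in none of the given subsets.

We have $\deg c^*T_\pi\geq2(e-ng)-\deg f^*L\geq2g+2$, which gives the first vanishing. The bundle $T_\ev(-b-b'-\sum E_j)$ is trivial on the teeth of $\Gamma$, and equals $f^*T_H(-\Sigma)$ on the handle. So its $H^1$ vanishes on $\Gamma$, hence on the deformed comb, hence on the handle of the latter. There it is a subsheaf of full rank of $c^*T_\ev(-b-b')$, which gives the second vanishing.
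\end{proof}

\section{Rationally connected families of chains and 1-cycles}

Assume that $\ch_2(X)$ is nef, and shrink $X^\circ$ so that Theorem \ref{connected} applies to all its points. Rational connectedness and holomorphic forms of a non-complete variety will refer to a smooth projective model.

Let $Z_1=U^\circ\times_{M^\circ}U^\circ$ be the space of free lines with two marked points, which may coincide. Let
\[Z_l=Z_1\times_X\dots\times_XZ_1\]
be the space of chains of $l$ free lines, and put $Z_0=X$. The two endpoints give smooth morphisms $e_0,e_l:Z_l\to X$. We write $Z_l(x)$ for the fiber of $e_0$ over $x$, and $Z_l(x,y)$ for the fiber of $(e_0,e_l)$ over $(x,y)$.

For $x\in X^\circ$, the variety $Z_1(x)$ is a $\PP^1$-bundle over $H_x$. The map $Z_{l+1}(x)\to Z_l(x)$ is smooth, with fibers of the form $Z_1(y)$. By induction and \cite{GHS}, each $Z_l(x)$ is irreducible and rationally connected. Since the Picard number is one, $Z_l\to X\times X$ is dominant for $l\gg0$ \cite[IV.4.14]{Kol}.

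\begin{lem}\label{topology}
There is $l_0\geq 1$ such that, for $l\geq l_0$ and general $(x,y)$, the variety $Z_l(x,y)$ is irreducible and has no nonzero holomorphic $1$-form.
\end{lem}

\begin{proof}
Fix a very general $x$ and take $l$ large. Extend $e_l$ to a smooth projective compactification $\overline Z_l(x)$. Over a dense open subset $V_l\subset X$, the extended map is smooth and its fibers are compactifications of the $Z_l(x,y)$. For $i=0,1$, their $i$-th cohomology groups form a local system $\mathbb L_l^i$ on $V_l$.

For general $z$, taking the last link gives a morphism $Z_{l+1}(x,z)\to Z_1(z)$. It is dominant on every component, and its general fiber is $Z_l(x,y)$, where $y$ is the other endpoint of that link. Hence $\mathrm{rk}\,\mathbb L^0_{l+1}\leq\mathrm{rk}\,\mathbb L^0_l$. If equality holds, then $\mathbb L_l^0$ becomes trivial on the preimage of $V_l$ in $Z_1(z)$.

Equality does hold for all $l\gg0$. In that case $\mathbb L^0_l$ is trivial on the part of a general line lying in $V_l$. Such a line crosses every divisorial component of $X\setminus V_l$ transversally, so all local monodromies are trivial. As $X$ is simply connected, $\mathbb L^0_l$ is constant. As $Z_l(x)$ is irreducible, its rank is one.

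Now take $l$ so large that the fibers are connected. Since $Z_1(z)$ is rationally connected, $H^1$ of a compactification of $Z_{l+1}(x,z)$ injects into the monodromy invariants of $H^1$ of a general fiber over $Z_1(z)$. The same argument thus shows that $\mathbb L^1_l$ is constant for $l\gg0$. By the global invariant cycle theorem, its stalk is then a quotient of $H^1(\overline Z_l(x),\CC)=0$.
\end{proof}

For $l\geq l_0$, let $\theta:Z_l\dashrightarrow Q_l$ be the relative maximal rationally connected fibration over $X\times X$ \cite[IV.5]{Kol}, with $Q_l$ projective. By \cite{GHS}, a general fiber $Q_l(x,y)$ is not uniruled. So a very general point of $Q_l$ lies on no rational curve that is contracted in $X\times X$.

\begin{lem}\label{bounded}
If $X$ is $2$-Fano, then $\dim Q_l$ is bounded independently of $l$.
\end{lem}

\begin{proof}
By Proposition \ref{twisting}, there is a twisting curve $c:C\to U^\circ$ such that $\sigma=\ev\circ c$ passes through a point of $X$ that is very general for all the maps $\theta$ at once. Choose $b,b'\in C$ very general. We will show that
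\[\dim Q_l-n\leq h^0(C,\sigma^*T_X).\]

Let $c_l=(c,\dots,c):C\to Z_l$ be the family of chains all of whose links and marked points are given by $c$. The relative tangent bundle of $e_0$ pulls back under $c_l$ to an iterated extension of copies of $c^*T_\pi$ and $c^*T_\ev$. Hence its twist by $-b-b'$ has no $H^1$. So $c_l$ has a smooth irreducible neighborhood $\mathcal H$ in the scheme of maps $c':C\to Z_l$ with $e_0\circ c'=\sigma$, and the evaluation map
\[\mathcal H\to Z_l(\sigma(b))\times Z_l(\sigma(b'))\]
is smooth. The maps $e_l\circ c'$, for $c'\in\mathcal H$, form an irreducible family that contains $\sigma$. This family therefore has dimension at most $h^0(\sigma^*T_X)$.

Fix a very general $w\in Z_l(\sigma(b))$, and let $\mathcal H_w$ be a component of the locus where $c'(b)=w$. As $c'$ varies in $\mathcal H_w$, the points $\theta(c'(b'))$ fill out a variety of dimension $\dim Q_l-n$. Suppose that this number exceeds $h^0(\sigma^*T_X)$. Then there is a curve in $\mathcal H_w$ along which $e_l\circ c'$ is constant and $\theta\circ c'$ is not. We obtain a non-constant family of maps $C\to Q_l$ that all send $b$ to $\theta(w)$ and all induce the same map to $X\times X$. Bend-and-break \cite[Proposition 3.1 and its proof]{Deb} produces a rational curve through $\theta(w)$ that is contracted in $X\times X$. This is a contradiction.
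\end{proof}

\begin{lem}\label{forms}
Let $Y$, $T$ and $F$ be smooth projective varieties, with $F$ not uniruled. Let $g:Y\times T\dashrightarrow F$ be a rational map such that $g(\cdot,t)$ and $g(y,\cdot)$ are dominant for general $t$ and $y$. Then $\dim F\leq h^0(Y,\Omega^1_Y)$.
\end{lem}

\begin{proof}
Let $r=\dim F$. For general $t$, the map $g$ is defined along $Y^\circ\times\{t\}$, where $Y\setminus Y^\circ$ has codimension at least two. Write $g_t:Y^\circ\to F$ for the restriction. Differentiating $g$ in $r$ suitable directions of $T$ gives a generic isomorphism $\OO^r\to g_t^*T_F$.

If its determinant had a zero, then $g_t^*K_F$ would have negative degree on general complete intersection curves in $Y^\circ$. The images of these curves pass through general points of $F$, so $F$ would be uniruled by \cite{MM}. Hence $g_t^*\Omega^1_F$ is trivial. It injects into $\Omega^1_{Y^\circ}$, and the resulting $r$ independent forms extend to $Y$.
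\end{proof}

\begin{thm}\label{chains}
If $X$ is $2$-Fano, there is $l$ such that $Z_l(x,y)$ is nonempty, irreducible and rationally connected for general $(x,y)$.
\end{thm}

\begin{proof}
Let $N$ bound the dimensions of all the $Q_l$. Put $m=2^{N+1}$ and $l=ml_0$. Take a very general chain $w\in Z_l$, and cut it into $m$ blocks of length $l_0$, with endpoints $y_0,\dots,y_m$. For $i<j$, let $\Phi_{ij}\subset Z_l$ consist of the chains that agree with $w$ before $y_i$ and after $y_j$. Then $\Phi_{ij}\simeq Z_{(j-i)l_0}(y_i,y_j)$, and Lemma \ref{topology} applies to it. Let $F_{ij}\subset Q_l(y_0,y_m)$ be the closure of $\theta(\Phi_{ij})$. It is irreducible. It is not uniruled, because it contains the very general point $\theta(w)$.

For $i<j<k$, both $F_{ij}$ and $F_{jk}$ lie in $F_{ik}$. Start with the interval $[0,m]$. As long as one half of the current interval has an $F$ of smaller dimension, pass to that half. This can happen at most $N$ times, so we find $i<j<k$ with
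\[F_{ij}=F_{jk}=F_{ik}.\]
The chains of $\Phi_{ik}$ that keep the vertex $y_j$ fixed form a copy of $\Phi_{ij}\times\Phi_{jk}$. The map $\Phi_{ij}\times\Phi_{jk}\dashrightarrow F_{ik}$ is dominant on both slices through $w$, hence on general slices. By Lemmas \ref{forms} and \ref{topology}, $F_{ik}$ is a point.

Now $\Phi_{ik}$ is a very general fiber of the dominant map $Z_l\to Z_a\times Z_b$ that forgets the middle part of a chain, where $a=il_0$ and $b=(m-k)l_0$. So $\theta$ factors rationally through this map. It follows that a general $Q_l(x,y)$ is dominated by the rationally connected variety $Z_a(x)\times Z_b(y)$. Since $Q_l(x,y)$ is not uniruled, it is a point.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The case $X=\PP^1$ of Theorem \ref{thmA} is trivial, and Theorem \ref{thmB}(1) is contained in Theorem \ref{connected}. Fix a general $x$, and fix $l$ such that $e_l:Z_l(x)\to X$ is dominant. Since $M$ is proper, so is the scheme of all chains of $l$ lines starting at $x$, free or not. Let $\widetilde Z$ be a resolution of the closure of $Z_l(x)$ in this scheme, and let $e:\widetilde Z\to X$ be the endpoint map.

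We claim that
\[e_*\CH_1(\widetilde Z)\subset\ZZ\cdot[\ell].\]
A smooth projective curve mapping to $\widetilde Z$ carries $l$ ruled surfaces, each with a map to $X$ and two sections, and all their fibers are lines. Two sections of a ruled surface differ, up to linear equivalence, by a combination of fibers. The second section of each surface and the first section of the next give the same map to $X$, and the very first section is contracted to $x$. All lines have class $[\ell]$ by Theorem \ref{connected}, so the claim follows.

Choose a subvariety of $\widetilde Z$ that is generically finite over $X$, say of degree $\delta$. By the projection formula, $\delta\cdot\CH_1(X)\subset\ZZ\cdot[\ell]$. Comparing degrees, we see that $\delta$ annihilates $\CH_1(X)_{alg}$. This group is divisible \cite[Lemma 3.2]{TZ}, so it vanishes. This proves Theorem \ref{thmB}(2).

If $X$ is $2$-Fano, take $l$ as in Theorem \ref{chains}. Then $e$ has rationally connected fibers over a dense open subset $V\subset X$. By the moving lemma, $\CH_1(X)$ is generated by irreducible curves that meet $V$. By \cite{GHS}, the normalization of such a curve lifts to $\widetilde Z$. Hence $e_*$ is surjective, and $\CH_1(X)=\ZZ\cdot[\ell]$.
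\end{proof}

We give three applications. The first one contains case (a) of the introduction, and removes the conditions on the weights, the index and the variety of lines from \cite[Corollaries 4.5 and 4.6]{MP}.

\begin{cor}
Let $X_{d_1,\dots,d_c}\subset\PP(a_0,\dots,a_N)$ be a smooth well formed weighted complete intersection of dimension at least $3$. If $\sum d_j^2\leq\sum a_i^2$, then $\CH_1(X)\simeq\ZZ$, generated by a curve of $\OO_X(1)$-degree one.
\end{cor}

\begin{proof}
The variety $X$ avoids the singular strata of the ambient space, and $H_2(X,\ZZ)\simeq\ZZ$ (see \cite[Proposition 2.5]{MP}). With $h=c_1(\OO_X(1))$ and $\iota=\sum a_i-\sum d_j$, we have $c_1(X)=\iota h$ and $2\ch_2(X)=(\sum a_i^2-\sum d_j^2)h^2$.

We first show that $\iota\geq2$. Let $\alpha_m$ and $\delta_m$ be the numbers of weights and of degrees divisible by $m$. For $m\geq2$, the stratum where only the coordinates of weight divisible by $m$ may be nonzero has dimension $\alpha_m-1$. At most $\delta_m$ of the equations are nonzero on it, so $\delta_m\geq\alpha_m$. Write $a=\sum_{m|a}\phi(m)$ and $a^2=\sum_{m|a}J_2(m)$, where $\phi$ and $J_2$ are the totients of Euler and Jordan. Then
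\[\iota=\Big(\sum a_i^2-\sum d_j^2\Big)+\sum_{m\geq2}\big(J_2(m)-\phi(m)\big)(\delta_m-\alpha_m).\]
Since $J_2(m)-\phi(m)\geq2$ for $m\geq 2$, we get $\iota\geq2$ unless $\delta_m=\alpha_m$ for all $m\geq2$. In that case $\iota=\alpha_1-\delta_1=\dim X+1$.

Next, fix $x=(x_0:\dots:x_N)\in X$. The tuples of binary forms $f_i(s,t)$ of degrees $a_i$ with $f_i(1,0)=x_i$ form an affine space of dimension $\sum a_i$. The equations of $X$ impose $\sum d_j$ conditions. The solutions that give constant maps form the curve $f_i=(s+ut)^{a_i}x_i$, $u\in\CC$. Since $\iota\geq2$, there is another solution, and it defines a rational curve of degree one through $x$.

Thus $X$ is covered by an unsplit family. Apply Theorem \ref{thmA} if $\sum d_j^2<\sum a_i^2$, and Theorem \ref{thmB}(2) in case of equality.
\end{proof}

The second application contains cases (b) and (c). In case (b), the Picard number is one by \cite{Wis}, because the index exceeds $n/2+1$.

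\begin{cor}
Let $X$ be a $2$-Fano $n$-fold of Picard number one and pseudo-index greater than $n/2$. Then $\CH_1(X)\simeq\ZZ$, generated by a member of an unsplit covering family.
\end{cor}

\begin{proof}
If $X\not\simeq\PP^n$, then $X$ is covered by rational curves of anticanonical degree at most $n$ \cite{CMSB}. This is less than twice the pseudo-index, so their family is unsplit.
\end{proof}

The third application is topological.

\begin{cor}
Let $X$ be as in Theorem \ref{thmA}. Then $H_2(X,\ZZ)=\ZZ\cdot[\ell]$, $H^3(X,\ZZ)=0$, and $h^{q,1}(X)=0$ for all $q\geq2$. The index and the pseudo-index of $X$ are both equal to $-K_X\cdot\ell$.
\end{cor}

\begin{proof}
The first assertion follows from $(*)$. It implies that $\ell$ has degree one with respect to the ample generator of $\mathrm{Pic}(X)=H^2(X,\ZZ)$, and that $H^3(X,\ZZ)$ is torsion-free. Since $\CH_0(X)$ and $\CH_1(X)$ inject into cohomology, the Hodge numbers vanish by \cite[Theorem 10.31]{Voi}. In particular $b_3(X)=0$.
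\end{proof}

\begin{rmk}
Theorem \ref{thmB}(2) fails in Picard number two. Let $V$ be a smooth cubic fourfold with hyperplane class $h$, and let $X=\PP_V(\OO\oplus\OO(2))$, with nef tautological class $\xi$. Then $-K_X=2\xi+h$ is ample, and $\ch_2(X)=-\frac32h^2+2h^2=\frac12h^2$ is nef. The fibers of $X\to V$ form an unsplit covering family. However, $\CH_1(X)_{alg}$ contains $\CH_1(V)_{alg}$, which is nonzero because $h^{3,1}(V)\neq0$.
\end{rmk}

\begin{rmk}
Every Fano manifold has a covering family whose fibers $H_x$ over general points are proper. To settle Question \ref{question} completely along the lines above, one would have to work with such a family. Our argument uses the properness of $M$ itself in two places. One is the proof that $H_x$ is connected. The other is the proof of Theorems \ref{thmA} and \ref{thmB}, where reducible fibers of the ruled surfaces would contribute further classes.
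\end{rmk}

\end{document}
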